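\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Normal{{\mathcal N}}
\newcommand\cF{{\mathcal F}}
\newcommand\cP{{\mathcal P}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\dto{\overset{d}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Random connection models: a short proof of the central limit theorem for add-one cost stabilizing functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can and Trinh proved a central limit theorem (CLT) for functionals of the random connection model whose add-one cost is weakly stabilizing and has bounded $(2+\delta)$th moments. We give a short, self-contained proof. One covariance identity, obtained by differentiating along a Markov jump process, gives the limiting variance, the criterion for its positivity, and a differential equation for the characteristic function. No decomposition into blocks and no other CLT is used. The proof covers the general version for edge-marked graphs, including the formula for the limiting variance.
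\end{abstract}

\section{Introduction}

Let $\cP$ be a Poisson point process on $\R^d$ with constant density $\lambda>0$, and let $\varphi\colon\R^d\to[0,1]$ be measurable and symmetric. The random connection model $G(\cP)$ has vertex set $\cP$, and given $\cP$, each pair $\{x,y\}$ is an edge independently with probability $\varphi(x-y)$ \cite{Penrose-1991}. We are concerned with the fluctuations of $f(G(\cP)|_W)$, where $f$ is a functional on finite graphs and $G(\cP)|_W$ is the subgraph induced by the vertices in a large window $W$.

For functionals of the point process alone, Penrose and Yukich \cite{PY-2001} showed that a CLT holds when the effect of inserting one point stabilizes and has bounded fourth moments. Trinh \cite{Trinh-2019} gave another proof, which needs only moments of order $p>2$. Last, Nestmann and Schulte \cite{LNS} developed variance formulas and normal approximation bounds in the presence of independent edges. Building on these works, Can and Trinh \cite{CT} obtained the theorem below, and applied it to subgraph counts, Betti numbers and the largest component.

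A cube is a set $w+[0,l)^d$, and $|W|$ is the volume of $W$. We write $W\to\R^d$ for a limit along any sequence of cubes that eventually contains each bounded set. Form $G(\cP\cup\{o\})$ by inserting the origin $o$ and joining it to each $x\in\cP$ independently with probability $\varphi(x)$. The add-one cost is
\[
	D_of(W)=f(G(\cP\cup\{o\})|_W)-f(G(\cP)|_W).
\]
The functional $f$ is real-valued and measurable. It may depend on the positions of the vertices, provided that it is translation invariant.

\begin{theorem}[{\cite[Theorem 1.1]{CT}}]\label{thm:rcm}
Suppose that $D_of(W)$ converges in probability to a random variable $\Delta$ as $W\to\R^d$, and that $\sup_{o\in W:\,\text{cube}}\Ex[|D_of(W)|^p]<\infty$ for some $p>2$. Then there is $\sigma^2\in[0,\infty)$ such that, as $W\to\R^d$,
\[
	\frac{\Var[f(G(\cP)|_W)]}{|W|}\to\sigma^2,\qquad
	\frac{f(G(\cP)|_W)-\Ex[f(G(\cP)|_W)]}{\sqrt{|W|}}\dto\Normal(0,\sigma^2).
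\]
Moreover, $\sigma^2>0$ if and only if $\Prob(\Delta\ne0)>0$.
\end{theorem}

The proof in \cite{CT} encodes the edges in arrays attached to the points, and imports a variance formula from \cite{LNS}. The encoding changes when a point is inserted, which leads to a family of limit costs $\Delta_t$. Positivity of $\sigma^2$ then takes a five-step continuity argument. Normality follows the scheme of \cite{Trinh-2019}: cut the window into blocks, apply the classical CLT, bound the error by a Poincar\'e inequality, and exchange two limits. The extension to simplicial complexes by Pabst \cite{Pabst} builds on the same methods.

Our proof has none of these steps. We attach independent marks directly to pairs, so there is a single limit cost, and we prove an identity of the form
\[
	\Cov[g,h]=\int_W Q(D_xg,D_xh)\,dx,
\]
where $Q$ is a fixed, bounded, positive definite bilinear form on $L^2$. Let $Z$ be the normalized functional. The identity is used three times. For the pair $(f,f)$ it gives $\sigma^2=Q(\Delta,\Delta)$. For $e^{i\theta Z}$ and a local functional it shows that $Z$ is asymptotically independent of any fixed random variable. For the pair $(e^{i\theta Z},f)$ it then shows that $\psi(\theta)=\Ex[e^{i\theta Z}]$ satisfies $\psi'(\theta)=-\sigma^2\theta\psi(\theta)+o(1)$.

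The ingredients have a history. The identity is, in different notation, the polarized form of \cite[Theorem 5.1]{LNS}, and for Poisson functionals such identities are in \cite{LP-2011}. We prove it by the usual semigroup interpolation (see \cite{BGL}). The differential equation for $\psi$ is the method of Stein \cite{Stein} and Tikhomirov \cite{Tikhomirov}. Stein's method was combined with integration by parts on the Poisson space in \cite{PSTU}, and Herry \cite{Herry} used the characteristic function version there. The asymptotic independence is mixing in the sense of R\'enyi \cite{Renyi}. The closest use of Stein's method for weak stabilization is by Lachi\`eze-Rey, Peccati and Yang \cite{LPY}. They obtain rates for Poisson functionals by comparing add-one costs at two scales, under moments of order $p>4$. The step that we have not seen elsewhere is to centre the picture at the inserted point and use asymptotic independence in place of a concentration estimate. This is what makes convergence of the add-one cost in $L^2$ sufficient.

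Section~\ref{sec:marked} proves the general theorem for edge-marked graphs, and Section~\ref{sec:rcm} specializes it to Theorem~\ref{thm:rcm}. Appendix~\ref{app} is not needed for either proof. It checks that the general theorem contains \cite[Theorem 2.5]{CT} as formulated there. Statement numbers in \cite{CT} refer to the arXiv preprint.

\section{General results}

\subsection{CLT for weakly stabilizing functionals on edge-marked Poisson point processes}\label{sec:marked}

A \emph{marked graph} is a locally finite subset of $\R^d$ together with a mark in $[0,1]$ for each pair of its points. A \emph{functional} is a measurable function on finite marked graphs.

Given $\cP$, take independent uniform variables on $[0,1]$: a mark $U_{yz}$ for each pair $\{y,z\}\subset\cP$, and a spare mark $U_y$ and a birth time $\tau_y$ for each $y\in\cP$. Let $\Gamma$ be the marked graph on $\cP$ with marks $U_{yz}$. For $x\in\R^d$, let $\Gamma^x$ be $\Gamma$ with the extra vertex $x$, where the pair $\{x,y\}$ has mark $U_y$. The add-one cost of a functional $f$ in a cube $W$ is
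\[
	D_xf(W)=f(\Gamma^x|_W)-f(\Gamma|_W).
\]

Let $\cF_t$ be the $\sigma$-field generated by the configuration of points born up to time $t$, with their birth times, their spare marks and the marks between them. For complex square integrable $X$ and $Y$, put
\begin{equation}\label{Q}
	Q(X,Y)=\lambda\int_0^1\Ex\big[\Ex[X|\cF_t]\,\Ex[Y|\cF_t]\big]\,dt .
\end{equation}
Both $Q$ and $\Cov$ are taken to be bilinear, without complex conjugation. Writing $\|\cdot\|$ for the $L^2$ norm, we have
\begin{equation}\label{Q-bound}
	|Q(X,Y)|\le\lambda\|X\|\,\|Y\|.
\end{equation}

\begin{definition}\label{defn}
A real, translation invariant functional $f$ is \emph{weakly stabilizing} if $D_of(W)$ converges in probability to a random variable $\Delta$ as $W\to\R^d$. It satisfies the \emph{moment condition} if $\sup_{o\in W:\,\text{cube}}\Ex[|D_of(W)|^p]<\infty$ for some $p>2$.
\end{definition}

The moment condition makes the squares of the costs uniformly integrable. The two properties therefore imply
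\begin{equation}\label{L2}
	K:=\sup_{o\in W:\,\text{cube}}\|D_of(W)\|<\infty,\qquad
	\|D_of(W)-\Delta\|\to0\quad\text{as }W\to\R^d.
\end{equation}
Only \eqref{L2} will be used.

\begin{theorem}\label{thm:main}
Let $f$ be weakly stabilizing and satisfy the moment condition, and set
\[
	\sigma^2=Q(\Delta,\Delta)=\lambda\int_0^1\Ex\big[\Ex[\Delta|\cF_t]^2\big]\,dt.
\]
Then $f(\Gamma|_W)$ is square integrable, and as $W\to\R^d$,
\[
	Z_W:=\frac{f(\Gamma|_W)-\Ex[f(\Gamma|_W)]}{\sqrt{|W|}}\dto\Normal(0,\sigma^2),\qquad \Var[Z_W]\to\sigma^2.
\]
Moreover, $\sigma^2>0$ if and only if $\Prob(\Delta\ne0)>0$.
\end{theorem}

We start with the covariance identity.

\begin{lemma}\label{lem:cov}
Let $W$ be a cube, and let $g,h$ be complex functionals such that $\int_W(\|D_xg(W)\|^2+\|D_xh(W)\|^2)\,dx<\infty$. Then $g(\Gamma|_W)$ and $h(\Gamma|_W)$ are square integrable, and
\begin{equation}\label{cov}
	\Cov[g(\Gamma|_W),h(\Gamma|_W)]=\int_WQ(D_xg(W),D_xh(W))\,dx.
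\end{equation}
\end{lemma}

\begin{proof}
By bilinearity and polarization we may assume that $g=h$ is real.

Suppose first that $g$ is bounded. For a finite marked graph $\gamma$ in $W$, let $\gamma+x$ be obtained by inserting the vertex $x$ with new independent uniform marks. On bounded functionals $v$, with the supremum norm, define the bounded operator
\[
	Lv(\gamma)=\lambda\int_W\Ex[v(\gamma+x)-v(\gamma)]\,dx.
\]
It generates the process that inserts uniform points of $W$ at rate $\lambda|W|$. Thus $P_s=e^{sL}$ averages over the insertion of a Poisson point process of density $s\lambda$ in $W$, with new marks. In particular $P_tv(\varnothing)=\Ex[v(\Gamma_t)]$, where $\Gamma_t$ is the part of $\Gamma|_W$ born up to time $t$.

Put $g_t=P_{1-t}g$. For $x\in W$, let $\Gamma_t^x$ be the part of $\Gamma^x$ spanned by $x$ and $\Gamma_t$. Given $\cF_t$, the points born after time $t$ form a Poisson point process of density $(1-t)\lambda$, and all marks involving them are independent and uniform. Hence
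\[
	\Ex[g(\Gamma|_W)|\cF_t]=g_t(\Gamma_t),\qquad
	\Ex[g(\Gamma^x|_W)|\cF_t]=g_t(\Gamma^x_t).
\]
The function $t\mapsto P_t(g_t^2)(\varnothing)$ equals $\Ex[g(\Gamma|_W)]^2$ at $t=0$ and $\Ex[g(\Gamma|_W)^2]$ at $t=1$. Since $\partial_tg_t=-Lg_t$ and $b^2-a^2-2a(b-a)=(b-a)^2$, its derivative is
\begin{align*}
	P_t\big(L(g_t^2)-2g_tLg_t\big)(\varnothing)
	&=\lambda\int_W\Ex\big[(g_t(\Gamma_t^x)-g_t(\Gamma_t))^2\big]\,dx\\
	&=\lambda\int_W\Ex\big[\Ex[D_xg(W)|\cF_t]^2\big]\,dx.
\end{align*}
Integration over $t\in[0,1]$ gives \eqref{cov}.

For general $g$, apply this to $g^{(k)}=(g\wedge k)\vee(-k)$ and let $k\to\infty$. The costs $D_xg^{(k)}(W)$ tend to $D_xg(W)$ and are dominated by $|D_xg(W)|$, so the right sides converge by \eqref{Q-bound}. If $\Gamma'$ is an independent copy of $\Gamma$, monotone convergence gives
\[
	2\Var[g^{(k)}(\Gamma|_W)]=\Ex\big[(g^{(k)}(\Gamma|_W)-g^{(k)}(\Gamma'|_W))^2\big]
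	\uparrow\Ex\big[(g(\Gamma|_W)-g(\Gamma'|_W))^2\big].
\]
The limit is thus finite. By Fubini's theorem $g(\Gamma|_W)$ is square integrable, and the limit is $2\Var[g(\Gamma|_W)]$.
\end{proof}

For translation invariant $g$ and $h$ we can move the inserted point to the origin. A shift by $-x$ preserves the law of the construction and each $\cF_t$, so the integrand in \eqref{cov} equals $Q(D_og(W-x),D_oh(W-x))$. If $W=w+[0,l)^d$, the substitution $x=w+lu$ gives
\begin{equation}\label{rooted}
	\frac{\Cov[g(\Gamma|_W),h(\Gamma|_W)]}{|W|}=\int_{(0,1)^d}Q(D_og(W_u),D_oh(W_u))\,du,
\end{equation}
where $W_u=l([0,1)^d-u)$. Each $W_u$ is a translate of $W$ containing $o$, and for fixed $u\in(0,1)^d$ we have $W_u\to\R^d$ as $W\to\R^d$.

In the next two lemmas $f$ is as in Theorem~\ref{thm:main}. The same shift shows that $\|D_xf(W)\|\le K$ for $x\in W$, so Lemma~\ref{lem:cov} applies to $f$.

\begin{lemma}\label{lem:var}
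As $W\to\R^d$, $\Var[Z_W]\to\sigma^2$. The limit is positive if and only if $\Prob(\Delta\ne0)>0$.
\end{lemma}

\begin{proof}
Take $g=h=f$ in \eqref{rooted}. By \eqref{Q-bound} and \eqref{L2}, the integrand is bounded by $\lambda K^2$ and tends to $Q(\Delta,\Delta)$, which gives the limit.

Almost surely all birth times are less than $1$. So $\Gamma^o$, and with it $\Delta$, is measurable with respect to $\bigvee_{t<1}\cF_t$ up to null sets. By martingale convergence, $\Ex[\Ex[\Delta|\cF_t]^2]\uparrow\Ex[\Delta^2]$ as $t\uparrow1$. Hence $\sigma^2>0$ exactly when $\Ex[\Delta^2]>0$.
\end{proof}

For $\theta\in\R$, consider the translation invariant functional
\[
	e_W=\exp\Big(i\theta\,\frac{f-\Ex[f(\Gamma|_W)]}{\sqrt{|W|}}\Big).
\]
It does not change when $W$ is replaced by a translate. We have $e_W(\Gamma|_W)=e^{i\theta Z_W}$ and
\begin{equation}\label{De}
	D_xe_W(W)=e^{i\theta Z_W}\Big(e^{i\theta D_xf(W)/\sqrt{|W|}}-1\Big).
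\end{equation}
In particular, $\|D_xe_W(W)\|\le|\theta|K/\sqrt{|W|}$ for $x\in W$.

\begin{lemma}\label{lem:indep}
For each $\theta\in\R$ and each integrable random variable $Y$,
\[
	\Cov[e^{i\theta Z_W},Y]\to0\quad\text{as }W\to\R^d.
\]
\end{lemma}

\begin{proof}
Replacing $Y$ by $\Ex[Y|\Gamma]$ does not change the covariance, so let $Y$ be a function of $\Gamma$. Such a $Y$ is a limit in $L^1$ of variables $h(\Gamma|_B)$, with $h$ bounded and $B$ a cube. Since $|\Cov[e^{i\theta Z_W},Y]|\le2\Ex[|Y|]$, it is enough to treat $Y=h(\Gamma|_B)$.

The add-one cost of $\gamma\mapsto h(\gamma|_B)$ vanishes for $x\notin B$ and is at most $2\sup|h|$ in modulus. For $W\supset B$, \eqref{cov} and \eqref{Q-bound} give
\[
	|\Cov[e^{i\theta Z_W},Y]|\le\lambda|B|\cdot\frac{|\theta|K}{\sqrt{|W|}}\cdot2\sup|h|\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Only the convergence in distribution remains. Let $\psi_W(\theta)=\Ex[e^{i\theta Z_W}]$. This function is continuously differentiable and is the same for all translates of $W$. Fix $\theta$, and for a cube $V\ni o$ put
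\[
	R_V=\sqrt{|V|}\Big(e^{i\theta D_of(V)/\sqrt{|V|}}-1\Big),\qquad
	q(V)=Q\big(e^{i\theta Z_V}R_V,\,D_of(V)\big).
\]
Then $|q(V)|\le\lambda K^2|\theta|$. By \eqref{rooted} and \eqref{De},
\begin{equation}\label{psi}
	\psi_W'(\theta)=\frac{i}{\sqrt{|W|}}\Cov[e_W(\Gamma|_W),f(\Gamma|_W)]=i\int_{(0,1)^d}q(W_u)\,du.
\end{equation}

We now estimate $q(V)$ as $V\to\R^d$. First,
\[
	\|R_V-i\theta\Delta\|\le|\theta|\,\|D_of(V)-\Delta\|
	+\Big\|\sqrt{|V|}\big(e^{i\theta\Delta/\sqrt{|V|}}-1\big)-i\theta\Delta\Big\|\to0,
\]
by \eqref{L2} and dominated convergence, with dominating variable $2|\theta\Delta|$. Next, by \eqref{Q-bound} and the Riesz representation theorem, there is $\Delta^*\in L^2$ such that $Q(X,\Delta)=\Ex[X\Delta^*]$ for all $X\in L^2$. The product $Y=\Delta\Delta^*$ is integrable and has mean $\sigma^2$. Using \eqref{Q-bound} and then Lemma~\ref{lem:indep}, we get
\begin{align*}
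	q(V)&=i\theta\,Q(e^{i\theta Z_V}\Delta,\Delta)+o(1)\\
	&=i\theta\,\Ex[e^{i\theta Z_V}Y]+o(1)=i\theta\sigma^2\psi_V(\theta)+o(1).
\end{align*}

Apply this with $V=W_u$, for which $\psi_V=\psi_W$. Bounded convergence in \eqref{psi} shows that, for every $\theta$,
\[
	r_W(\theta):=\psi_W'(\theta)+\sigma^2\theta\psi_W(\theta)\to0\quad\text{as }W\to\R^d.
\]
Since $|r_W(\theta)|\le(\lambda K^2+\sigma^2)|\theta|$, it follows that
\[
	e^{\sigma^2\theta^2/2}\psi_W(\theta)-1=\int_0^\theta e^{\sigma^2s^2/2}\,r_W(s)\,ds\to0.
\]
Thus $\psi_W(\theta)\to e^{-\sigma^2\theta^2/2}$, and L\'evy's continuity theorem gives the CLT.
\end{proof}

\begin{corollary}\label{cor:multi}
Let $f_1,\dots,f_m$ satisfy the hypotheses of Theorem~{\rm\ref{thm:main}}, with limit costs $\Delta^{(1)},\dots,\Delta^{(m)}$. As $W\to\R^d$, the vector of the normalized functionals converges in distribution to $\Normal(0,\Sigma)$, and its covariance matrix converges to
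\[
	\Sigma=\big(Q(\Delta^{(j)},\Delta^{(k)})\big)_{j,k=1}^m.
\]
This matrix is nonsingular if and only if $\Delta^{(1)},\dots,\Delta^{(m)}$ are linearly independent in $L^2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\sum_ja_jf_j$, whose limit cost is $\sum_ja_j\Delta^{(j)}$. Then use the Cram\'er--Wold device and polarization.
\end{proof}

\subsection{CLT for random connection models}\label{sec:rcm}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:rcm}}]
Given a marked graph $\gamma$, let $\iota(\gamma)$ be the graph on the same vertices whose edges are the pairs $\{y,z\}$ with mark less than $\varphi(y-z)$. The map $\iota$ commutes with restrictions and translations, and we may realize $G(\cP)$ and $G(\cP\cup\{o\})$ as $\iota(\Gamma)$ and $\iota(\Gamma^o)$. The add-one cost of $f\circ\iota$ is then the one in Theorem~\ref{thm:rcm}, so Theorem~\ref{thm:main} applies to $f\circ\iota$.
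\end{proof}

In the same way, Corollary~\ref{cor:multi} gives the multivariate statement in \cite[Theorem 2.15]{CT}.

\appendix
\section{Comparison with the formulation of Can and Trinh}\label{app}

In \cite{CT} the marks are generated as follows. Let $\hat\eta$ be the process $\cP$ in which each point carries a birth time and an $\N\times\N$ array of independent uniform variables. Let $B_1,B_2,\dots$ be the unit cubes of $\Z^d$. If $z$ is younger than $y$, and $y$ is the $m$th oldest point in $B_n$, then the marked graph $T(\hat\eta)$ gives $\{y,z\}$ the entry $(m,n)$ of the array of $z$.

Let $M$ be an independent array. For a cube $W\ni o$, let $\hat D_t(W)$ be the value of $f$ on $T(\hat\eta|_W\cup\{(o,t,M)\})$ minus its value on the same graph with $o$ deleted. Theorem 2.5 of \cite{CT} assumes that $f$ is translation invariant, and that $\hat D_1(W)$ is bounded in $L^p$ for some $p>2$ and converges in probability to some $\Delta_1$. It asserts the CLT for $f(T(\hat\eta|_W))$ with limiting variance
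\begin{equation}\label{CT-variance}
	\lambda\int_0^1\Ex\big[\Ex[\Delta_t|\hat\eta_t,M]^2\big]\,dt,
\end{equation}
which is positive if $\Prob(\Delta_1\ne0)>0$. Here $\Delta_t$ is the limit in probability of $\hat D_t(W)$, and $\hat\eta_t$ is the part of $\hat\eta$ born before time $t$. We deduce this from Theorem~\ref{thm:main}.

Different pairs read different entries, so given the positions and birth times, $T$ produces independent uniform marks. Hence $T(\hat\eta|_W)$ has the law of $\Gamma|_W$, and $\hat\Gamma_t=T(\hat\eta\cup\{(o,t,M)\})$ has the law of $\Gamma^o$. Also, $T$ commutes with restriction to a lattice cube, that is, a cube that is a union of sets $B_n$. Therefore, if $o\in V\subset W$ and $V$ is a lattice cube,
\begin{equation}\label{same-law}
	\hat D_t(W)-\hat D_t(V)\overset{d}{=}D_of(W)-D_of(V).
\end{equation}

Realize $\Gamma^o$ as $\hat\Gamma_1$, so that $D_of(V)=\hat D_1(V)$ for lattice cubes $V\ni o$. Given $W\to\R^d$, choose lattice cubes $V\subset W$ with $V\to\R^d$. Then $D_of(V)\to\Delta_1$ in probability, and $D_of(W)-D_of(V)\to0$ in probability by \eqref{same-law}. So $f$ is weakly stabilizing in the sense of Definition~\ref{defn}, with $\Delta=\Delta_1$. The moment condition holds because $D_of(W)\overset{d}{=}\hat D_1(W)$. Theorem~\ref{thm:main} now gives the CLT and the positivity.

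It remains to identify $\sigma^2$ with \eqref{CT-variance}. Write $\Delta=\delta(\Gamma^o)$ with $\delta$ measurable. Along lattice cubes $\hat D_t(V)\to\delta(\hat\Gamma_t)$ in probability, and \eqref{same-law} extends this to all cubes. Thus $\Delta_t=\delta(\hat\Gamma_t)$. The pair $(\hat\eta_t,M)$ determines the part of $\hat\Gamma_t$ spanned by $o$ and the points born before $t$. Given this pair, the later points form a Poisson point process of density $(1-t)\lambda$. All remaining marks are read from the arrays of these later points, so they are independent and uniform. This is also the description of $\Gamma^o$ given $\cF_t$. Hence $\Ex[\Delta_t|\hat\eta_t,M]\overset{d}{=}\Ex[\Delta|\cF_t]$, and \eqref{CT-variance} equals $Q(\Delta,\Delta)$.

\end{document}
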